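# A short proof of the Billig–Futorny irreducibility theorem for vector fields on a torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Billig and Futorny proved that the simple bounded modules $L(W,\gamma,h)$ over $\operatorname{Vect}\mathbb T^{N+1}\ltimes\Omega^1/d\Omega^0$ stay simple over $\operatorname{Vect}\mathbb T^{N+1}$, unless they occur in the chiral de Rham complex. Their proof analyses a system of differential equations in infinitely many variables. We give a short proof, uniform in $N$. It attaches to a critical vector of least positive degree a polynomial in $N$ variables, and determines that polynomial by comparing degrees in one identity.

## 1. Introduction

Let $N\ge1$. Let $\mathcal D=\operatorname{Der}\mathbb C[t_0^{\pm1},\dots,t_N^{\pm1}]$ be the Lie algebra of vector fields on $\mathbb T^{N+1}$. Put $\mathcal K=\Omega^1/d\Omega^0$ and $\mathfrak g=\mathcal D\ltimes\mathcal K$, with $\mathcal K$ an abelian ideal. Write $\mathcal D_j,\mathcal K_j,\mathfrak g_j$ for the components of degree $j$ in $t_0$.

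Let $W$ be a finite-dimensional simple $\mathfrak{gl}_N$-module, $\gamma\in\mathbb C^N$ and $h\in\mathbb C$. From these data Billig [B] constructed a simple $\mathfrak g$-module
$$M=L(W,\gamma,h)=\bigoplus_{m\ge0}M_m,\qquad \mathfrak g_jM_m\subset M_{m-j},$$
which we recall in §2. Its *top* is $T=M_0$. A vector is *critical* if it is killed by $\mathcal D_j$ for all $j>0$.

Write $\Lambda^k=\Lambda^k\mathbb C^N$, and let $\det^j$ be the one-dimensional module $X\mapsto j\operatorname{tr}X$. Call $M$ *exceptional* if $h=0$ and $W\cong\Lambda^k\otimes\det^j$ for some $0\le k\le N$ and $j\in\mathbb Z$.

**Theorem** (Billig–Futorny [BF]).

**(a)** *If $M$ has a critical vector outside $T$, then $h=0$ and $W\cong\Lambda^k\otimes\det^{-m}$ for some integers $1\le k\le N$ and $m\ge1$.*

**(b)** *If $M$ is not exceptional, then $M$ is a simple $\mathcal D$-module.*

**(c)** *If $M$ is exceptional, then it is a term of the chiral de Rham complex and is not simple over $\mathcal D$.*

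Parts (a) and (b) are Theorems 9.1 and 9.2 of [BF], and (c) is proved in §10 there. We use the arXiv numbering. The main result is (b). It gives free field realizations, and hence characters, of the non-exceptional simple $\mathcal D$-modules of highest weight type.

### Previous proofs

Part of the case $N=1$ was settled by Billig, Molev and Zhang [BMZ]. The only proof of the general theorem that I know is the original one. Its core is the proof of (a), which has four stages.

1. A leading component of a critical vector is shown to satisfy a system of differential equations in infinitely many variables (Lemmas 9.3, 9.4 and equations (9.2)–(9.10)).
2. Its solutions are shown to be linear. This is done first for $N=1$, by an induction and a Vandermonde argument, then for $N=2$, and then in general by specialization (Lemmas 9.5, 9.6).
3. A solution is turned into a submodule of a tensor module, so that Eswara Rao's theorem [E] identifies $W$ (Lemma 9.7, Corollary 9.8).
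4. A term-by-term expansion of the three Virasoro fields gives $h=0$ (Lemma 9.9, equations (9.22)–(9.32)).

Eswara Rao's theorem on tensor modules has several short proofs [GZ, LLZ, EP], but it concerns only the top $T$.

### What is new

The new contribution is the proof of (a) in §4. It rests on two observations.

* If $g$ is a nonzero critical vector of least positive degree $m$, then $\mathcal K_mg\ne0$.
* The vectors in $\mathcal K_mg\subset T$ satisfy a closed equation, obtained from Zhu's product of a vector field with a 1-form.

So we never have to describe $g$ itself. Stages 1 and 2 become a comparison of degrees in one polynomial. Stage 3 becomes a short lemma of linear algebra. Stage 4 becomes the evaluation of one vector in two ways.

Parts (a) and (b) use only Billig's construction and basic facts on vertex algebras and $\mathfrak{gl}_N$. Part (c) also uses the fermionic realization of level one $\widehat{\mathfrak{gl}}_N$-modules. We use no result proved in [BF]. Unlike [BF], we also need neither Eswara Rao's theorem nor the computation of chiral de Rham cohomology.

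Several ideas are borrowed. Polynomial dependence on the lattice variable and the use of duality to deduce (b) from (a) are as in [BF], which also arrives at equation (12) below. Fixing the total weight and extracting a quadratic term is a device used for tensor modules, for instance in [LLZ]. Lemma 4 is a version of the basic computation of Zhu [Z] and Frenkel–Zhu [FZ].

## 2. The modules

Indices $a,b$ run from $1$ to $N$ unless stated otherwise, and $r,s,n\in\mathbb Z^N$. For an $N$-tuple $x$ we write $r\cdot x=\sum_ar_ax_a$. The matrix units are $E^{ab}$, the identity matrix is $I$, and
$$E^a(r)=\sum_b r_bE^{ba},\qquad\text{so that}\quad \operatorname{tr}E^a(r)=r_a .$$
Vertex operators are written $Y(x,z)=\sum_jx_{(j)}z^{-j-1}$, and $|x|$ is the conformal weight of $x$.

Take oscillators $u^a_j,v^a_j$ ($j\in\mathbb Z$) whose only nonzero brackets are $[v^a_i,u^b_j]=i\,\delta_{ab}\delta_{i+j,0}$. They act on
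$$H(\gamma)=\bigoplus_{\mu\in\gamma+\mathbb Z^N}\mathbb C[u^a_{-j},v^a_{-j}:j>0]\,q^\mu .$$
Here positive modes kill $q^\mu$, $u^a_0=0$, and $v^a_0q^\mu=\mu_aq^\mu$. The space $H(0)$ is a vertex algebra of lattice type and $H(\gamma)$ is a module over it, with
$$Y(q^r,z)=q^r\,e_r(z)\exp\Big(-\sum_{j>0}\frac{r\cdot u_j}{j}z^{-j}\Big),\qquad e_r(z)=\exp\Big(\sum_{j>0}\frac{r\cdot u_{-j}}{j}z^j\Big).\tag{1}$$

Let $V_{\mathfrak{gl}}$ be the universal affine vertex algebra of $\mathfrak{gl}_N$ at level $1$ for the trace form. Let $V_{\rm Vir}$ be the universal Virasoro vertex algebra of central charge $0$. Put $V=H(0)\otimes V_{\mathfrak{gl}}\otimes V_{\rm Vir}$. Its conformal vector is
$$\omega=\sum_a u^a_{-1}v^a_{-1}\mathbf 1+\omega^{\mathfrak{gl}}+\omega^{\rm Vir},\qquad 
\omega^{\mathfrak{gl}}=\frac{\sum_{a,b}E^{ab}_{-1}E^{ba}_{-1}+I_{-1}^2}{2(N+1)}\mathbf 1+\frac12I_{-2}\mathbf 1,$$
with modes $L_j=\omega_{(j+1)}$. Define the $V$-module
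$$M=L(W,\gamma,h)=H(\gamma)\otimes L_{\mathfrak{gl}}(W)\otimes L_{\rm Vir}(h).$$
The last two factors are the simple modules with top $W$ and with lowest conformal weight $h$, respectively.

Let $I$ act on $W$ by $\alpha$, and let the Casimir operator of $\mathfrak{sl}_N$ act by $\Omega_W$. Then $M_m$ is the eigenspace of $L_0$ with eigenvalue $\lambda+m$, where
$$\lambda=h+\frac{\Omega_W}{2(N+1)}+\frac{\alpha(\alpha-N)}{2N}.\tag{2}$$
For $W=\Lambda^k\otimes\det^{-m}$ we have $\Omega_W=k(N-k)(N+1)/N$ and $k=\alpha+mN$. Hence
$$\lambda=h-m\alpha-\tfrac12Nm(m-1)\qquad\text{if } W\cong\Lambda^k\otimes{\det}^{-m}.\tag{3}$$

The algebra $\mathfrak g$ is spanned by the elements $t_0^jt^rd_a$ and $t_0^jt^rk_a$ with $0\le a\le N$. Here $t^r=t_1^{r_1}\cdots t_N^{r_N}$, $d_a=t_a\partial/\partial t_a$ and $k_a=dt_a/t_a$. Consider the following states of $V$:
$$\begin{gathered}
k_0(r)=q^r,\qquad k_a(r)=u^a_{-1}q^r,\qquad d_a(r)=\big(v^a_{-1}+E^a(r)_{-1}\big)q^r,\\
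d_0(r)=\Big(-L_{-2}+r\cdot u_{-2}-\sum_au^a_{-1}E^a(r)_{-1}\Big)q^r .
\end{gathered}\tag{4}$$

**Billig's construction** ([B, §5], with no loop part and zero cocycle; it is recalled in this form in [BF, Theorem 6.3]). *For $0\le a\le N$, let $t_0^jt^rd_a$ and $t_0^jt^rk_a$ act as $x_{(|x|+j-1)}$, where $x=d_a(r)$ and $x=k_a(r)$ respectively. This makes $M$ a simple $\mathfrak g$-module.*

In particular $d_0$ acts as $-L_0$ and $d_a$ acts as $v^a_0$. So $M$ has finite-dimensional weight spaces for $d_0,\dots,d_N$, and every $\mathcal D$-submodule is graded by weights. The top is $T=\bigoplus_\mu q^\mu\otimes W$, and the zero modes of (4) act on it by
$$t^rd_a(q^\mu\otimes\eta)=q^{\mu+r}\otimes(\mu_a+E^a(r))\eta,\qquad t^rd_0=-\lambda q^r,\qquad t^rk_0=q^r,\qquad t^rk_a=0.\tag{5}$$

## 3. Exterior powers and the top

**Lemma 1.** *Let $U$ be a finite-dimensional simple $\mathfrak{gl}_N$-module. Suppose that a nonzero linear map $f:\mathbb C^N\to U$ satisfies*
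$$E^a(s)f(s)=s_af(s)\qquad\text{for all }s\text{ and }a.\tag{6}$$
*Then $U\cong\Lambda^k$ for some $1\le k\le N$.*

*Proof.* Equation (6) says that $Xf(s)=\operatorname{tr}(X)f(s)$ whenever the image of the matrix $X$ lies in $\mathbb Cs$. So the set of solutions is stable under $f\mapsto AfA^{-1}$ for $A\in SL_N$. The values of all solutions therefore span a nonzero submodule, which must be $U$.

Let $f(s)=\sum_bs_bf_b$ be any solution. The coefficients of $s_a^2$ and of $s_as_b$ in (6), for $b\neq a$, give
$$(E^{aa}-1)f_a=0,\qquad (E^{aa}-1)f_b=-E^{ba}f_a .$$
Moreover $E^{aa}E^{ba}f_a=E^{ba}(E^{aa}-1)f_a=0$. Thus $E^{aa}(E^{aa}-1)$ kills all values of $f$, and hence kills $U$. The highest weight of $U$ is dominant with entries in $\{0,1\}$, so $U\cong\Lambda^k$. Finally $k\ne0$, because $E^{aa}f_a=f_a\neq0$ for some solution $f$ and some $a$. ∎

The next lemma is known [E]. We include a proof, in the manner of [LLZ], for completeness.

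**Lemma 2.** *If $T$ is not simple over $\mathcal D_0$, then $M$ is exceptional.*

*Proof.* Let $\bigoplus_\mu q^\mu\otimes S_\mu$ be a nonzero proper submodule. By (5),
$$(\mu_a+E^a(r))S_\mu\subset S_{\mu+r},\qquad \lambda S_\mu\subset S_{\mu+r}.$$
The first inclusion shows that $\bigcap_\mu S_\mu$ is a $\mathfrak{gl}_N$-submodule of $W$. It is proper, so it is zero. The second inclusion then forces $\lambda=0$.

Take $0\ne\eta\in S_\mu$. Applying $(t^{n-r}d_a)(t^rd_b)$ gives
$$\big(\mu_a+r_a+E^a(n)-E^a(r)\big)\big(\mu_b+E^b(r)\big)\eta\in S_{\mu+n}.$$
For fixed $n$ this is a polynomial in $r$. So its quadratic part $(r_a-E^a(r))E^b(r)\eta$ also lies in $S_{\mu+n}$. This part does not depend on $n$, and therefore vanishes.

Thus each map $r\mapsto E^b(r)\eta$ solves (6). If all these maps are zero, then $W\cong\Lambda^0$. Otherwise $W\cong\Lambda^k$ by Lemma 1. In both cases (3), with $m=0$, gives $h=\lambda=0$. ∎

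## 4. Critical vectors: proof of (a)

The space of critical vectors is graded by weights. Suppose it is not contained in $T$. Let $m\ge1$ be the least positive degree in which it is nonzero. Fix a nonzero critical vector $g\in M_m$ with $d_ag=\mu_ag$ for all $a$.

**Lemma 3.** $\mathcal K_mg\ne0$.

*Proof.* If $\mathcal K_jg=0$ for all $j>0$, then $U(\mathfrak g)g=U(\mathfrak g_{\le0})g$ does not meet $T$. This contradicts simplicity over $\mathfrak g$. So there is a largest $j>0$ with $\mathcal K_jg\neq0$.

For $\kappa\in\mathcal K_j$ and $x\in\mathcal D_i$ with $i>0$, we have
$$x\kappa g=[x,\kappa]g\in\mathcal K_{i+j}\,g=0 .$$
Hence $\mathcal K_jg$ consists of critical vectors of degree $m-j<m$. By minimality, $j=m$. ∎

### The basic identity

Define a linear map $\phi:V\to T$ by applying to $g$ the mode that carries it to the top:
$$\phi(y)=y_{(|y|+m-1)}\,g .$$
For $0\le a\le N$ we have $\phi(k_a(n))=(t_0^mt^nk_a)g$ and $\phi(d_a(n))=(t_0^mt^nd_a)g=0$. Recall Zhu's product
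$$x*y=\sum_{j\ge0}\binom{|x|}{j}x_{(j-1)}y=\text{the constant term of }(1+z)^{|x|}\,Y(x,z)y .$$

**Lemma 4.** *For homogeneous $y\in V$ and $0\le a\le N$,*
$$\phi(L_{-1}y)=-(|y|+m)\,\phi(y),\qquad \phi\big(d_a(r)*y\big)=(t^rd_a)\,\phi(y).$$

*Proof.* The first formula follows from $(L_{-1}y)_{(j)}=-j\,y_{(j-1)}$.

For the second, put $x=d_a(r)$, $\Delta=|x|$ and $p=|y|+m-1$. The Borcherds identity [K, §4.8] gives
$$\sum_{j\ge0}\binom{\Delta}{j}(x_{(j-1)}y)_{(\Delta+p-j)}\,g=\sum_{j\ge0}\Big(x_{(\Delta-1-j)}\,y_{(p+j)}\,g+y_{(p-1-j)}\,x_{(\Delta+j)}\,g\Big).$$
The left side is $\phi(x*y)$. On the right, $x_{(\Delta+j)}g=0$ because $g$ is critical. For $j>0$ the vector $y_{(p+j)}g$ has negative degree and vanishes. What remains is $x_{(\Delta-1)}y_{(p)}g=(t^rd_a)\phi(y)$. ∎

For a polynomial $B$ in the negative modes of $u$, $v$ and $E$, define $\langle B\rangle_n\in W$ by
$$\phi(Bq^n)=q^{\mu+n}\otimes\langle B\rangle_n .$$
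*If $B$ involves no $v$, then $\langle B\rangle_n$ is a polynomial in $n$ of degree at most $m$.* Indeed, in this case $Y(Bq^n,z)$ is the product of the commuting fields $Y(q^n,z)$ and $Y(B\mathbf 1,z)$. In (1), only the constant term of $e_n(z)$ contributes to the component in $T$. Also, any product of more than $m$ positive modes of $u$ kills $g$.

In particular
$$f(n)=\langle1\rangle_n,\qquad w_a(n)=\langle u^a_{-1}\rangle_n$$
are polynomials, and $\deg f\le m$. Since $L_{-1}q^n=(n\cdot u_{-1})q^n$, Lemma 4 gives
$$n\cdot w(n)=-m\,f(n).\tag{7}$$
By Lemma 3, $f$ and $w$ are not both zero. Hence $w\ne0$.

We need two Zhu products. From (1) and (4),
$$\begin{aligned}
Y(d_a(r),z)\,q^s&=e_r(z)\big(s_az^{-1}+v^a_{-1}+E^a(r)_{-1}+O(z)\big)q^{r+s},\\
Y(d_a(r),z)\,u^a_{-1}q^s&=u^a_{-1}\,Y(d_a(r),z)\,q^s+z^{-2}e_r(z)\,q^{r+s},
\end{aligned}$$
with no summation over $a$. Multiply by $1+z$ and take constant terms:
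$$d_a(r)*q^s=\big(s_a+s_a\,r\cdot u_{-1}+v^a_{-1}+E^a(r)_{-1}\big)q^{r+s},\tag{8}$$
$$d_a(r)*(u^a_{-1}q^s)=u^a_{-1}\big(d_a(r)*q^s\big)+\Big(r\cdot u_{-1}+\tfrac12\,r\cdot u_{-2}+\tfrac12(r\cdot u_{-1})^2\Big)q^{r+s}.\tag{9}$$
The first product will determine $W$, and the second will determine $h$.

### Step 1: the module $W$

Apply Lemma 4 to (8) with $r=n-s$, and use (5):
$$\big(\mu_a+s_a+E^a(n-s)\big)f(s)=s_af(n)+s_a\,(n-s)\cdot w(n)+\big\langle v^a_{-1}+E^a(n-s)_{-1}\big\rangle_n .$$
For fixed $n$, the right side is affine in $s$ apart from the term $-s_a\,s\cdot w(n)$. Therefore the polynomial
$$P(s,n)=\big(\mu_a+s_a-E^a(s)+E^a(n)\big)f(s)+s_a\,s\cdot w(n)\quad\text{has degree at most 1 in }s.\tag{10}$$

Suppose that $f$ has degree $\ell\ge2$, with leading form $F$. Let $w'$ be the linear part of $w$. The components of $P$ of bidegrees $(\ell+1,0)$ and $(\ell,1)$ in $(s,n)$ vanish, so
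$$E^a(s)F(s)=s_aF(s),\qquad E^a(n)F(s)=-\delta_{\ell,2}\;s_a\,s\cdot w'(n).$$
If $\ell=2$, then $s\cdot w'(s)=-mF(s)$ by (7). So in all cases, putting $n=s$ gives
$$(1-m\,\delta_{\ell,2})\,s_aF(s)=0 .$$
This forces $\ell=2$ and $m=1$, contradicting $\ell\le m$.

Hence $\deg f\le1$. Since $f(0)=0$ by (7), $f$ is linear. The part of (10) that is quadratic in $s$ now reads
$$\big(s_a-E^a(s)\big)f(s)+s_a\,s\cdot w(n)=0 .\tag{11}$$
It follows that $w$ does not depend on $n$. By (7), $f(s)=-\frac1m\,s\cdot w$, which is a nonzero linear map. Equation (11) becomes
$$E^a(s)\,(s\cdot w)=(1-m)\,s_a\,(s\cdot w).\tag{12}$$
This is equation (6) for the module $W\otimes\det^m$. By Lemma 1,
$$W\cong\Lambda^k\otimes{\det}^{-m}\qquad\text{for some }1\le k\le N .$$

### Step 2: the weight $h$

We compute in two ways the vector
$$Z(r)=\sum_a\big\langle u^a_{-1}E^a(r)_{-1}\big\rangle_0 .$$
Both computations use $\langle u^a_{-2}\rangle_0=-(m+1)w_a$, which is the first formula of Lemma 4 for $y=u^a_{-1}\mathbf 1$.

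First apply Lemma 4 to (9) with $s=-r$, and take the terms linear in $r$:
$$\big(E^a(r)-r_a\big)w_a=-r_aw_a+\big\langle u^a_{-1}E^a(r)_{-1}\big\rangle_0+\Big(1-\frac{m+1}2\Big)r\cdot w .$$
Summing over $a$ gives
$$Z(r)=\sum_aE^a(r)w_a+\tfrac12N(m-1)\,r\cdot w .$$
To evaluate the sum, apply $\sum_a\partial/\partial s_a$ to (12) and put $s=r$:
$$\alpha\,r\cdot w+\sum_aE^a(r)w_a=(1-m)(N+1)\,r\cdot w .$$
Therefore
$$Z(r)=\Big(1-m-\alpha-\tfrac12N(m-1)\Big)\,r\cdot w .\tag{13}$$

Next, we have $\omega=-d_0(0)$ and $\omega*q^r=L_{-2}q^r+2L_{-1}q^r$. So Lemma 4 gives $\phi(L_{-2}q^r)=(\lambda+2m)\phi(q^r)$. By (4), the equation $\phi(d_0(r))=0$ now reads
$$\sum_a\big\langle u^a_{-1}E^a(r)_{-1}\big\rangle_r=\langle r\cdot u_{-2}\rangle_r-(\lambda+2m)f(r).$$
Both sides are polynomials in $r$. Their linear terms give
$$Z(r)=\Big(-(m+1)+\frac{\lambda+2m}{m}\Big)r\cdot w=\Big(1-m+\frac\lambda m\Big)\,r\cdot w .\tag{14}$$

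Since $w\neq0$, equations (13) and (14) imply $\lambda=-m\alpha-\frac12Nm(m-1)$. By Step 1 and (3), this says that $h=0$. Part (a) is proved. ∎

## 5. Irreducibility: proof of (b)

Let $M$ be non-exceptional. We claim that
$$\text{every nonzero $\mathcal D$-submodule $S\subset M$ contains $T$.}\tag{15}$$
Indeed, the lowest nonzero graded component of $S$ consists of critical vectors. By (a) it lies in $T$, and by Lemma 2 it equals $T$.

We now apply (15) to the dual module. The formulas
$$\sigma(t_0^jt^rd_a)=t_0^{-j}t^{-r}d_a,\qquad \sigma(t_0^jt^rk_a)=t_0^{-j}t^{-r}k_a\qquad(0\le a\le N)$$
define an anti-involution of $\mathfrak g$, because $-\sigma$ is the automorphism induced by inversion on the torus. Let $M^\vee$ be the direct sum of the duals of the weight spaces of $M$, with action $x\xi=\xi\circ\sigma(x)$. The weight spaces are finite-dimensional, so $M^\vee$ is a simple $\mathfrak g$-module.

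Put $W^\vee=W^*\otimes\det$. By (5),
$$\sigma(t^rd_a)(q^{\mu+r}\otimes\eta)=q^\mu\otimes\big(\mu_a+r_a-E^a(r)\big)\eta .$$
The transpose of $r_a-E^a(r)$ is the action of $E^a(r)$ on $W^\vee$. So $\mathfrak g_0$ acts on the top $T^\vee$ of $M^\vee$ by the formulas (5), with $W^\vee$ in place of $W$ and with the same $\gamma$ and $\lambda$. Replacing $W$ by $W^\vee$ preserves $\Omega_W$ and sends $\alpha$ to $N-\alpha$, so it leaves (2) unchanged. Thus $T^\vee$ is isomorphic to the top of $L(W^\vee,\gamma,h)$.

A simple module of this kind is determined by its top: it is the quotient of the module induced from the top by the largest submodule that meets the top trivially. Hence $M^\vee\cong L(W^\vee,\gamma,h)$. This module is again non-exceptional, since
$$(\Lambda^k\otimes{\det}^j)^\vee\cong\Lambda^{N-k}\otimes{\det}^{-j}.$$

Suppose that $S\subset M$ is a nonzero proper $\mathcal D$-submodule. Its annihilator $S^\perp\subset M^\vee$ is then a nonzero $\mathcal D$-submodule. By (15), $T\subset S$ and $T^\vee\subset S^\perp$. This is impossible, because $T$ and $T^\vee$ pair nontrivially. ∎

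## 6. The exceptional modules: proof of (c)

Let $\mathcal F$ be the vertex superalgebra of $N$ pairs of free fermions $\varphi^a(z)=\sum_j\varphi^a_jz^{-j-1}$ and $\psi^a(z)=\sum_j\psi^a_jz^{-j-1}$. Their only nonzero superbrackets are $[\varphi^a_i,\psi^b_j]=\delta_{ab}\delta_{i+j,-1}$. Grade $\mathcal F=\bigoplus_{p\in\mathbb Z}\mathcal F^p$ by giving $\varphi$ charge $1$ and $\psi$ charge $-1$.

We use the following classical fact [F, KL]. *The fields $E^{ab}(z)={:}\varphi^a(z)\psi^b(z){:}$ define a level one action of $\widehat{\mathfrak{gl}}_N$, and $\mathcal F^{k+jN}\cong L_{\mathfrak{gl}}(\Lambda^k\otimes\det^j)$ for $0\le k\le N$ and $j\in\mathbb Z$.*

Since $L_{\rm Vir}(0)=\mathbb C$, the exceptional modules are exactly the spaces $C^p=H(\gamma)\otimes\mathcal F^p$. The algebra $V$ acts on them through the homomorphism $V\to H(0)\otimes\mathcal F$ that kills $\omega^{\rm Vir}$. They are the terms of the chiral de Rham complex [MSV], whose differential is
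$$\mathbf d=\Big(\sum_av^a_{-1}\varphi^a_{-1}\mathbf 1\Big)_{(0)}=\sum_{a,j}v^a_j\varphi^a_{-j-1}:\;C^p\to C^{p+1}.$$
Directly from this formula,
$$\mathbf d^2=0,\qquad[\mathbf d,\psi^a_j]=v^a_j,\qquad[\mathbf d,u^a_{-j}]=j\varphi^a_{-j-1},\qquad \mathbf d\,q^r=(r\cdot\varphi_{-1})q^r .\tag{16}$$

We show that the states $d_a(r)$ and $d_0(r)$ are $\mathbf d$-exact, as in Cartan's formula and its chiral version in [MSV]. In $\mathcal F$ we have
$$E^{ab}_{-1}E^{ce}_{-1}\mathbf 1=\big(\varphi^a_{-1}\psi^b_{-1}\varphi^c_{-1}\psi^e_{-1}+\delta_{bc}\,\varphi^a_{-2}\psi^e_{-1}-\delta_{ae}\,\varphi^c_{-1}\psi^b_{-2}\big)\mathbf 1$$
and $I_{-2}\mathbf 1=\sum_a(\varphi^a_{-2}\psi^a_{-1}+\varphi^a_{-1}\psi^a_{-2})\mathbf 1$. Substituting these into $\omega^{\mathfrak{gl}}$, the quartic terms cancel and we obtain $\sum_a\varphi^a_{-2}\psi^a_{-1}\mathbf 1$. So in $H(0)\otimes\mathcal F$,
$$L_{-2}q^r=\Big(r\cdot u_{-2}+\sum_a\big(u^a_{-1}v^a_{-1}+\varphi^a_{-2}\psi^a_{-1}\big)\Big)q^r .$$
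Now (4) and (16) give
$$d_a(r)=\mathbf d\big(\psi^a_{-1}q^r\big),\qquad d_0(r)=-\mathbf d\Big(\sum_au^a_{-1}\psi^a_{-1}q^r\Big).$$
Thus $\mathbf d$ kills these states. Since $[\mathbf d,Y(y,z)]=Y(\mathbf dy,z)$, the differential commutes with $\mathcal D$.

Finally, $\mathbf d$ is nonzero on every $C^p$. Otherwise (16) would force $\varphi^a_{-j-1}$ to kill $C^p$ for all $j>0$, whereas a given nonzero vector is not killed by $\varphi^a_{-j-1}$ once $j$ is large. Therefore
$$0\ne\mathbf dC^{p-1}\subset\ker(\mathbf d|_{C^p})\ne C^p,$$
and $C^p$ is not simple over $\mathcal D$. ∎
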